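\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\qs}{\mathrm{ss}}

\begin{document}

\title{Weighted Counting for Acyclic Conjunctive Queries over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Durand and Mengel showed that quantified star size governs the complexity of weighted counting for acyclic conjunctive queries when only the hypergraph of the query is restricted. Later work replaced it by the star size of the core. We show that over fields of positive characteristic neither parameter marks the tractability frontier for classes of queries, and we determine this frontier for every field $\F$. It is given by a new parameter $k$, the $\F$-star size, which is computable in polynomial time and can be arbitrarily smaller than the star size of the core. Weighted counting on a database of size $N$ takes $|\phi|^{O(1)}N^{k+1}$ operations. Under a standard hypothesis, a recursively enumerable class of acyclic queries, with self-joins and unbounded arity, is tractable exactly when $k$ is bounded. Under the randomized Strong Exponential Time Hypothesis every query needs exponent at least $k$, and in positive characteristic the exponent $k+1$ cannot be lowered. We also classify fixed parameter tractability for counting modulo an arbitrary integer.
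\end{abstract}

\section{Introduction}

Acyclic conjunctive queries can be decided in polynomial time~\cite{Yan81}, but counting their answers is $\mathbf{\#P}$-hard once variables may be quantified~\cite{PS13}. Durand and Mengel~\cite{DM11} studied the weighted version of this problem, in which domain elements carry weights from a field $\F$. They introduced the quantified star size $k$ of a query and constructed, in time $\|\Phi\|^{O(k)}$, an arithmetic circuit for the weighted count of an instance $\Phi$. They also proved that a recursively enumerable class of acyclic hypergraphs with designated free variables admits polynomial time counting only if $k$ is bounded, unless $\mathbf{FPT}=\mathbf{\#W[1]}$.

A query has more structure than its hypergraph, because relation symbols may repeat. Greco and Scarcello~\cite{GS14} and Chen and Mengel~\cite{ChM15} exploited this by passing to the core of the query, and the latter classified exact counting for all classes of bounded arity. Dell, Roth and Wellnitz~\cite{DRW19} proved fine-grained lower bounds, and Mengel~\cite{Men21} showed that quantified star size bounds the exponent from below for queries without repeated symbols. These lower bounds concern counting in the integers. For other fields of weights the star size of the core is the wrong parameter. The query
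\[
\sigma_k=\exists z\ E(x_1,z)\wedge\dots\wedge E(x_k,z)
\]
is a core of star size $k$. Yet if $k$ is a power of the characteristic of $\F$, all non-constant answers cancel and the weighted count takes linear time.

The main contribution of this paper is the tractability frontier for every field. We attach to a query a canonical \emph{reduct} over $\F$, obtained by alternately identifying symmetric free variables and taking cores. We call its quantified star size the \emph{$\F$-star size}. This parameter is computable in polynomial time (Theorem~\ref{thm:compute}) and can replace quantified star size in the counting algorithm (Theorem~\ref{thm:circuit}). It characterizes the tractable classes of acyclic queries (Theorem~\ref{thm:dichotomy}), which includes the dichotomy of~\cite{DM11} as a special case. It also determines the exponent of each single query up to an additive $1$, and this uncertainty is unavoidable (Theorem~\ref{thm:seth}). In characteristic $0$ the reduct is the core, so the new phenomena are in positive characteristic.

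Cancelling automorphisms of order $p$ is a known device in modular counting. Faben and Jerrum~\cite{FJ15} apply it to target graphs. Closest to our work, Peyerimhoff, Roth, Schmitt, Stix and Vdovina~\cite{PRSSV21} apply it to pattern graphs and classify the parameterized complexity of counting graph homomorphisms modulo $p$, without quantifiers or weights. In our setting a new obstacle appears: identifying free variables destroys acyclicity. It is therefore not clear that a reduct of small star size can be evaluated efficiently, nor that the successive cores and symmetries can be found in polynomial time. We isolate a weaker property, \emph{fold-acyclicity}, which survives all steps and suffices for these tasks. In particular, we give a polynomial time isomorphism test for fold-acyclic cores.

\paragraph*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:reduct} introduces the reduct. Section~\ref{sec:main} states and proves the main results. Section~\ref{sec:appl} treats composite moduli and cyclic queries of bounded arity.

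\section{Preliminaries}\label{sec:prelim}

\paragraph*{Queries and weighted counting}
A \emph{query} $\phi$ is a finite nonempty set of atoms $R(v_1,\dots,v_r)$, $r\ge1$, together with a subset $S$ of the set $V$ of variables that occur in them. The variables in $S$ are free and the others are existentially quantified. In set-theoretic expressions an atom stands for its set of variables. We also regard $\phi$ as a structure with domain $V$.

Let $\D$ be a finite structure with domain $D$. Its size $N$ is $|D|$ plus its number of tuples. The set $\phi(\D)$ of \emph{answers} consists of the maps $S\to D$ that extend to homomorphisms $\phi\to\D$. \emph{Weighted counting over $\F$} is the problem of evaluating
\[
Q(\phi,\D)=\sum_{a\in\phi(\D)}\ \prod_{x\in S}X_{a(x)}
\]
at $X_d=w(d)$, given $\phi$, $\D$ and $w:D\to\F$. Throughout, $\F$ is fixed and $p$ is its characteristic.

\paragraph*{Cores}
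Isomorphisms of queries must map free variables onto free variables. Let $K(\phi)$ be the group of automorphisms that fix $S$ pointwise, and let $\Gamma(\phi)$ be the group of permutations of $S$ that extend to automorphisms. A query is a \emph{core} if all its endomorphisms that fix $S$ pointwise are automorphisms. Two queries with the same free variables are equivalent if and only if there are homomorphisms in both directions that fix these variables. Every query has a retraction that fixes $S$ and whose image is a core. This core is unique up to isomorphism~\cite{CM77}.

\begin{observation}\label{obs:core}
Let $h:\phi\to\phi'$ and $h':\phi'\to\phi$ be homomorphisms of cores that restrict to bijections between the free variables. Then both are isomorphisms. In particular, an endomorphism of a core that permutes $S$ is an automorphism.
\end{observation}
\begin{proof}
Some power of $h'h$ fixes $S$ pointwise, so $h$ is injective on variables and hence on atoms. The same holds for $h'$.
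\end{proof}

\paragraph*{Acyclicity and quantified star size}
The hypergraph of a query has the atoms as edges. A hypergraph is \emph{acyclic} if it has a join tree, that is, a tree labelled by its edges in which the nodes containing any given vertex are connected. A vertex $v\in U$ is \emph{simplicial in $U$}, with witness $e$, if $e$ is an edge and $f\cap U\subseteq e$ for all edges $f\ni v$. We use the following facts.
\begin{enumerate}[({A}1)]
\item A hypergraph is acyclic if and only if every nonempty vertex set has a simplicial vertex. Equivalently, its vertices can be deleted one by one, each being simplicial in the current set (see~\cite{BFMY83}). Induced subhypergraphs of acyclic hypergraphs are acyclic.
\item Given a relation for each edge of an acyclic hypergraph, one can find all tuples that extend to a common solution. The time is linear in the number of tuples, up to a factor polynomial in the hypergraph~\cite{Yan81}.
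\item In an acyclic hypergraph, a smallest edge cover has the size of a largest independent set and can be found in polynomial time~\cite{DM11}.
\end{enumerate}
Two variables are \emph{adjacent} if they share an atom. A \emph{component} of $\phi$ is a maximal connected set $C$ of quantified variables. Its \emph{frontier} is the set of free variables adjacent to $C$. The \emph{quantified star size} $\qs(\phi)$ is the largest number of pairwise non-adjacent variables in one frontier; by convention it is at least $1$. The \emph{frontier hypergraph} has vertex set $S$. Its edges are the frontiers and the atoms contained in $S$.

\paragraph*{Model of computation and hypotheses}
We use a RAM and assume $D=\{1,\dots,|D|\}$. Our circuit constructions work over every field. When field elements are inputs or outputs, we assume that they have unique, enumerable codes, that an arithmetic circuit can be evaluated in time polynomial in its size, its formal degree and the length of its inputs, and that an integer can be recovered modulo $p$ from its image in $\F$ in polynomial time. (Modulo $0$ means exactly.) The usual encodings of $\mathbb Q$, of finite fields and of $\F_p(t)$ qualify.

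Let $\mathrm H_p$ be the hypothesis that counting $k$-cliques modulo $p$ is not fixed parameter tractable. Thus $\mathrm H_0$ is $\mathbf{FPT}\ne\mathbf{\#W[1]}$. For a prime $p$, the following standard observation shows that $\mathrm H_p$ holds unless $k$-clique has a randomized fixed parameter algorithm.

\begin{observation}\label{obs:sample}
Take a nonempty family of $k$-element sets and keep each ground element independently with probability $1/2$. With probability at least $2^{-k}$, the number of surviving sets is nonzero modulo $p$.
\end{observation}
\begin{proof}
Fix one set of the family and condition on all choices outside it. The count is a multilinear polynomial in the remaining $k$ bits with top coefficient $1$, so it does not vanish on all of $\{0,1\}^k$.
\end{proof}

The randomized Strong Exponential Time Hypothesis (rSETH) states that for every $\varepsilon>0$ there is an $\ell$ such that $\ell$-SAT on $n$ variables has no bounded-error algorithm running in time $O(2^{(1-\varepsilon)n})$.

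\section{The reduct of a query}\label{sec:reduct}

In this section queries need not be acyclic. Let $M_\F=\{1\}$ if $p=0$, and otherwise let $M_\F$ be the set of powers $p^i<|\F|$ with $i\geq0$. A \emph{marked query} is a pair $(\phi,\mu)$ with \emph{exponents} $\mu:S\to M_\F$. Its weighted count is
\[
W(\phi,\mu;\D,w)=\sum_{a\in\phi(\D)}\ \prod_{x\in S}w(a(x))^{\mu(x)}.
\]
An ordinary query has $\mu=1$. Two marked queries are \emph{$\F$-equivalent} if their weighted counts agree for all $\D$ and $w$. Let $G(\phi,\mu)$ be the subgroup of $\Gamma(\phi)$ that preserves $\mu$.

\begin{definition}
A marked query $(\phi,\mu)$ is \emph{reduced} if $\phi$ is a core and $|G(\phi,\mu)|\ne0$ in $\F$.
\end{definition}

For $\pi\in\Gamma(\phi)$, the \emph{fold} $\phi/\pi$ arises by identifying the free variables in each cycle of $\pi$. Quantified variables are not identified.

\begin{lemma}\label{lem:fold}
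Let $p>0$ and let $\pi\in G(\phi,\mu)$ have order $p$. Mark $\phi/\pi$ as follows. Fixed points keep their exponents, and a $p$-cycle through $x$ gets the exponent $p\mu(x)$, or $1$ if $p\mu(x)=|\F|$. The result is $\F$-equivalent to $(\phi,\mu)$.
\end{lemma}
\begin{proof}
The map $a\mapsto a\circ\pi$ permutes the answers and preserves their weights. Its orbits of length $p$ contribute $0$, and its fixed points are the answers of $\phi/\pi$. The weights match, using $u^{|\F|}=u$ if $\F$ is finite.
\end{proof}

A marked core that is not reduced has such a $\pi$ by Cauchy's theorem, and folding decreases $|S|$. So by alternately taking cores and folding we reach, after at most $|S|$ folds, a reduced query that is $\F$-equivalent to $\phi$. We next show that no further cancellation is hidden in it.

A \emph{sorted instance} for a query $\psi$ consists of pairwise disjoint sets $D_v$, one for each variable, and a set of allowed assignments in $\prod_{v\in e}D_v$ for each atom $e$. Let $T\subseteq\prod_{x\in S}D_x$ be the projection of its set of solutions. Putting the tuples allowed for all atoms with the same symbol into one relation gives a structure $\D$. The map $s$ that sends $D_v$ to $v$ is a homomorphism $\D\to\psi$, and the solutions are the homomorphisms $h:\psi\to\D$ with $sh=\mathrm{id}$.

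For $c\in\F^S$ and $Y\subseteq S$, let $w_Y$ be $1+c_x$ on $D_x$ for $x\in Y$, and $1$ elsewhere. For a marked query $(\psi',\mu')$ put
\[
\Delta_c(\psi',\mu')=\sum_{Y\subseteq S}(-1)^{|S\setminus Y|}\,W(\psi',\mu';\D,w_Y).
\]
The next lemma adapts the extraction arguments of~\cite{DJ04,ChM15} to exponents.

\begin{lemma}\label{lem:extract}
Fix a sorted instance for a marked core $(\psi,\mu)$.
\begin{enumerate}[a)]
\item If $\psi'$ has free variables $S'$ with $|S'|\le|S|$, then
$\Delta_c(\psi',\mu')=\sum_a\prod_{x\in S'}c_{s(a(x))}^{\mu'(x)}$,
where $a$ ranges over the answers for which $sa$ is a bijection $S'\to S$.
\item We have $\Delta_c(\psi,\mu)=|T|\cdot P(c)$, where $P(c)=\sum_{\pi\in\Gamma(\psi)}\prod_{x\in S}c_{\pi(x)}^{\mu(x)}$.
\item If $(\psi,\mu)$ is reduced, then $|T|$ modulo $p$ can be computed from $2^{|S|}$ weighted counts on $\D$, with weights from a set computable from $(\psi,\mu)$. If $\mu=1$, the weights $1$ and $2$ suffice.
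\end{enumerate}
\end{lemma}
\begin{proof}
a) If an answer avoids $D_x$ for some $x\in S$, its weight does not depend on whether $x\in Y$, so it cancels. For any other answer, $sa$ is a bijection and the contribution is $\prod_{x\in S'}((1+c_{s(a(x))})^{\mu'(x)}-1)$. Now use that $(1+u)^j=1+u^j$ for $j\in M_\F$.

b) Let $\pi=sa$ be a permutation of $S$ and let $h$ extend $a$. By Observation~\ref{obs:core}, $\alpha=sh$ is an automorphism. Hence $\pi\in\Gamma(\psi)$, and the solution $h\alpha^{-1}$ shows that $a\pi^{-1}\in T$. Conversely, for $b\in T$ and $\pi\in\Gamma(\psi)$ the map $b\pi$ is an answer with $sb\pi=\pi$. So each $\pi\in\Gamma(\psi)$ occurs $|T|$ times in a).

c) The coefficient of $\prod_x c_x^{\mu(x)}$ in $P$ is $|G(\psi,\mu)|\neq0$, and every variable has degree less than $|\F|$. So a search finds $c$ with $P(c)\ne0$, and we divide by $P(c)$ in b). If $\mu=1$, take all $c_x=1$.
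\end{proof}

\begin{proposition}\label{prop:unique}
Reduced marked queries that are $\F$-equivalent are isomorphic, by an isomorphism that preserves exponents.
\end{proposition}
\begin{proof}
Call them $(\psi,\mu)$ and $(\psi',\mu')$, with $|S'|\le|S|$. Regard $\psi$ as a sorted instance for itself, so that $|T|=1$. By Lemma~\ref{lem:extract}, the sum in a) equals $P(c)$ for all $c$. All individual degrees are less than $|\F|$, so the two polynomials are equal. The monomial $\prod_xc_x^{\mu(x)}$ therefore occurs in a). This gives a homomorphism $\psi'\to\psi$ that maps $S'$ bijectively to $S$ and preserves exponents. In particular $|S'|=|S|$, so we can exchange the two queries and apply Observation~\ref{obs:core}.
\end{proof}

\section{Star size over a field}\label{sec:main}

\subsection{Definitions and statement of the results}

\begin{definition}
The \emph{reduct} of $\phi$ over $\F$ is the reduced marked query that is $\F$-equivalent to $\phi$. Its quantified star size is the \emph{$\F$-star size} $\qs_\F(\phi)$.
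\end{definition}

\begin{example}
In the star $\sigma_k$, any $p$ free variables with equal exponents can be merged. Thus $\qs_\F(\sigma_k)$ is $k$ if $p=0$, and it is the sum of the base $p$ digits of $k$ if $p>0$ and $\F$ is infinite. If $|\F|=q$ is finite, it is the digit sum of the number $k'\in\{1,\dots,q-1\}$ with $k'\equiv k \pmod{q-1}$. So the parameter depends on the size of the field as well as on its characteristic.
\end{example}

\begin{example}
The query $\exists y_1\exists y_2\ E(x_1,y_1)\wedge E(x_2,y_2)\wedge R(y_1,y_2)\wedge R(y_2,y_1)$ is acyclic. In characteristic $2$ its reduct identifies $x_1$ with $x_2$ and is a triangle.
\end{example}

The first two results are algorithmic. Their polynomial bounds in $|\phi|$ may depend on $p$.

\begin{theorem}\label{thm:compute}
The reduct and the $\F$-star size of an acyclic query $\phi$ can be computed in polynomial time. The $\F$-star size is at most the quantified star size of the core of $\phi$, which is at most $\qs(\phi)$.
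\end{theorem}

\begin{theorem}\label{thm:circuit}
Given an acyclic query $\phi$ with $\qs_\F(\phi)=k$ and a structure $\D$, one can construct in time $|\phi|^{O(1)}N^{k+1}$ an arithmetic circuit of size $|\phi|^{O(1)}N^k$ and formal degree $|\phi|^{O(1)}$ that agrees with $Q(\phi,\D)$ on $\F^D$. If $p=0$ or $p$ exceeds the arity of $\phi$, the time is $|\phi|^{O(1)}N^k$.
\end{theorem}

Over an infinite field the circuit thus computes the polynomial $Q(\phi,\D)$ itself. The other two results show that Theorem~\ref{thm:circuit} is optimal.

\begin{theorem}\label{thm:dichotomy}
Assume $\mathrm H_p$. For a recursively enumerable class $\C$ of acyclic queries, the following are equivalent.
\begin{enumerate}[a)]
\item Weighted counting over $\F$ for $\C$ is solvable in polynomial time.
\item It is fixed parameter tractable with parameter $|\phi|$.
\item The class $\C$ has bounded $\F$-star size.
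\end{enumerate}
For $\F=\mathbb Q$ and $\F=\F_p$ this remains true if all weights are required to be $1$.
\end{theorem}

A query without repeated relation symbols has no endomorphism other than the identity, so it satisfies $\qs_\F=\qs$. Taking $\F=\mathbb Q$ and letting $\C$ consist of all queries with prescribed hypergraphs and free variables therefore gives the dichotomy of~\cite{DM11}.

\begin{theorem}\label{thm:seth}
Assume rSETH and let $\varepsilon>0$.
\begin{enumerate}[a)]
\item For no query $\phi$ with $\qs_\F(\phi)=k\ge2$ is weighted counting over $\F$ possible in time $O(N^{k-\varepsilon})$.
\item If $p>0$, then for every $k\geq1$ there is an acyclic query $\phi$ with $\qs_\F(\phi)=k$ for which it is not possible in time $O(N^{k+1-\varepsilon})$.
\end{enumerate}
\end{theorem}

\subsection{Folding acyclic queries}

Folding glues symmetric parts of a query together along free variables. We therefore relax (A1) for free variables only.

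\begin{definition}
Let $U\subseteq V$ be invariant under $K=K(\phi)$. A variable $v\in U$ is \emph{removable from $U$}, with witness $e$, if $e$ is an atom containing $v$ and for every atom $f\ni v$ there is $g\in K$ with
\[
g(f\cap U)\subseteq e,
\]
where $g$ must be the identity if $v$ is quantified. The query is \emph{fold-acyclic} if every nonempty $K$-invariant set has a removable variable.
\end{definition}

Acyclic queries are fold-acyclic by (A1). The variables removable from $U$ form a $K$-invariant set.

\begin{lemma}\label{lem:closed}
Folding by any $\pi\in\Gamma(\phi)$ and passing to the core both preserve fold-acyclicity, and neither increases quantified star size.
\end{lemma}
\begin{proof}
Let $\rho:\phi\to\phi/\pi$ be the identification map and let $\hat\pi$ be an automorphism extending $\pi$. Both $\hat\pi$ and the elements of $K(\phi)$ induce elements of $K(\phi/\pi)$. So if $U\neq\emptyset$ is $K(\phi/\pi)$-invariant, then $U^*=\rho^{-1}(U)$ is invariant under $K(\phi)$ and $\hat\pi$. Let $v$ be removable from $U^*$ with witness $e$. An atom containing $\rho(v)$ has the form $\rho(f)$ with $\hat\pi^j(v)\in f$, where we can take $j=0$ if $v$ is quantified. Then $g\hat\pi^{-j}(f\cap U^*)\subseteq e$ for some $g\in K(\phi)$, with $g=\mathrm{id}$ if $v$ is quantified. Applying $\rho$ shows that $\rho(v)$ is removable from $U$ with witness $\rho(e)$.

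Next let $r$ retract $\phi$ onto its core $\psi$ and let $U\ne\emptyset$ be $K(\psi)$-invariant. The set $K(\phi)U$ has a removable variable $v$, and after translating by $K(\phi)$ we may assume $v\in U$. Let $e$ be its witness. For an atom $f\ni v$ of $\psi$, choose $g\in K(\phi)$ as in the definition. Then $rg(f\cap U)\subseteq r(e)$. The restriction of $rg$ to $\psi$ is an endomorphism fixing $S$, so it belongs to $K(\psi)$. It is the identity if $g$ is. Hence $v$ is removable from $U$ in $\psi$ with witness $r(e)$.

Folding keeps the components and maps frontiers onto frontiers, and non-adjacent variables have non-adjacent preimages. Each frontier of $\psi$ lies in a frontier of $\phi$, and free variables adjacent in $\phi$ remain adjacent in $\psi$, as one sees by applying $r$. This proves the statement on star size.
\end{proof}

\begin{lemma}\label{lem:three}
If $\phi$ is fold-acyclic, then the hypergraph induced on $V\setminus S$, the hypergraph induced on $S$ and the frontier hypergraph are acyclic.
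\end{lemma}
\begin{proof}
A nonempty invariant subset of $V\setminus S$ contains a whole orbit of simplicial vertices. Deleting them one by one leaves an invariant set, so (A1) applies. Every subset of $S$ is fixed pointwise by $K$, so its removable variables are simplicial.

For the last statement, let $\bar H$ be the hypergraph whose vertices are the $K$-orbits and whose edges are the images of the atoms. Every edge through the orbit of $v$ is the image of an atom through $v$. So the orbit of a removable variable is simplicial, and $\bar H$ is acyclic. Paths in $\bar H$ lift to $\phi$, so each component of $\bar H$ is the image of a $K$-orbit of components of $\phi$. These all have the same frontier, since $K$ fixes $S$. Thus $\bar H$ and $\phi$ have the same frontier hypergraph.

We finish as in~\cite{DM11}. In a join tree of $\bar H$, the edges meeting a given component form a subtree, and these subtrees are disjoint. Contracting each to one node labelled by its frontier gives a join tree of the frontier hypergraph.
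\end{proof}

In large characteristic no cycles arise.

\begin{lemma}\label{lem:large}
If $\phi$ is acyclic, and $p=0$ or $p$ exceeds the arity of $\phi$, then the reduct of $\phi$ is acyclic.
\end{lemma}
\begin{proof}
The image of an acyclic query under an idempotent endomorphism $r$ is acyclic, because a witness $e$ in (A1) can be replaced by $r(e)$. So it suffices to show that the fold of an acyclic query $\phi$ by a permutation $\pi$ of order $p$ is equivalent to an acyclic query.

A suitable power of an extension of $\pi$ generates a $p$-group $L$ of automorphisms whose orbits on $S$ are the cycles of $\pi$. We claim that every $L$-invariant set $U$ has a set $A_U$ of orbit representatives such that, for every atom $f$, some $L$-translate of $f\cap U$ lies in $A_U$. This is trivial for $U=\emptyset$. Otherwise let $v$ be simplicial in $U$ with witness $e$, and put $U'=U\setminus Lv$. By induction and translation we may assume $e\cap U'\subseteq A_{U'}$. If $gv\in e$ with $g\in L$, then $e\cap U\subseteq g(e\cap U)$, because $gv$ is simplicial with witness $ge$. So $g$ permutes $e\cap U$. This set has fewer than $p$ elements, and hence $gv=v$. Therefore $A_U=A_{U'}\cup\{v\}$ contains $e\cap U$. Every atom meeting $Lv$ has a translate through $v$, so the claim follows.

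Sending each variable to its representative in $A_V$ is thus an idempotent endomorphism of $\phi$. It factors through $\phi/\pi$, and the identification map sends its image back to $\phi/\pi$. These two maps are mutually inverse on free variables. So $\phi/\pi$ is equivalent to this image, which is acyclic.
\end{proof}

\subsection{Computation of the reduct}

For a fold-acyclic query we can perform the following \emph{list test} in polynomial time: given a list of permitted images for each variable, decide whether some endomorphism fixing $S$ respects the lists. Indeed, once the free variables are fixed, the remaining constraints are acyclic by Lemma~\ref{lem:three}, and (A2) applies. The list test does not find symmetries of the free variables, since it cannot enforce bijectivity on $S$. These are found by the next lemma, whose last step follows the classical isomorphism test for trees~\cite{AHU74}.

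\begin{lemma}\label{lem:iso}
Given two fold-acyclic cores whose free variables are coloured, one can decide in polynomial time whether there is a colour-preserving isomorphism between them.
\end{lemma}
\begin{proof}
We associate a canonical tree with each core $\phi$ and then compare the two trees. Since $\phi$ is a core, $K=K(\phi)$ consists of all endomorphisms fixing $S$. So list tests decide removability, and they decide whether two tuples lie in the same $K$-orbit.

\medskip\noindent\emph{The tree.}
Put $U_1=V$. If $U_i\ne\emptyset$, let $P_i$ be the set of quantified variables removable from $U_i$ if there are any, and the set of removable free variables otherwise. Put $U_{i+1}=U_i\setminus P_i$. These sets are $K$-invariant and $P_i\neq\emptyset$, so we reach $U_h=\emptyset$ with $h\le|V|+1$.

A \emph{bag of level $i$} is a set that meets $P_i$ and is inclusion-maximal among the sets $f\cap U_i$, where $f$ is an atom. If a bag contains $v\in P_i$ and $e$ is a witness for $v$, then by maximality the bag is a $K$-translate of $e\cap U_i$. It equals $e\cap U_i$ if $v$ is quantified. Hence:
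\begin{quote}
$(*)$ Two bags of level $i$ that share a variable of $P_i$ lie in the same $K$-orbit. If $P_i$ consists of quantified variables, they are equal.
\end{quote}
We add one empty bag of level $h$. The \emph{objects} are the bags and the atoms, which have level $0$. The \emph{interface} $I(b)$ of a bag of level $i<h$ is $b\setminus P_i$, that of an atom is its set of variables, and that of the empty bag is empty.

The \emph{nodes} of the tree are the $K$-orbits of objects, and the empty bag is the root. Let $c$ be any other object. If $I(c)=\emptyset$, the parent of $Kc$ is the root. Otherwise let $i$ be least with $I(c)\cap P_i\ne\emptyset$. Then $I(c)$ lies in $U_i$ and in an atom, so it lies in a bag of level $i$. By $(*)$ all such bags belong to one node, which is the parent of $Kc$. This does not depend on the representative $c$, and levels increase strictly towards the root.

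Again by $(*)$, the bags of level $i$ that contain a free variable $x\in P_i$ form a single node. We say that this node \emph{owns} $x$. Let $S(t)$ be the set of free variables owned by a node $t$ and its descendants.

Define formulas by $\beta_c=c$ for atoms and, for a bag $b$, by
\[
\beta_b=\exists\bar z\ \bigwedge\{\beta_c : Kc\text{ is a child of }Kb,\ I(c)\subseteq b\},
\]
where $\bar z$ lists the quantified variables in $b\setminus I(b)$. The unbound variables of $\beta_b$ lie in the disjoint union of $I(b)$ and $S(Kb)$. For $g\in K$, the formula $\beta_{gb}$ is $\beta_b$ with its variables renamed by $g$.

\begin{claim}\label{cl:root}
The formula of the root is equivalent to $\phi$.
\end{claim}
\begin{proof}
We show by induction on $i\le h$ that $\phi$ is equivalent to $\exists(U_i\setminus S)\bigwedge_c\beta_c$, where $c$ ranges over the objects of level less than $i$ whose parent has level at least $i$. For $i=1$ these are the atoms. For the step, consider the conjuncts whose parent has level $i$. No other conjunct has a variable of $P_i$, and each of them has its interface in a bag of level $i$. Group them by these bags. If $P_i\subseteq S$, this at worst repeats some conjuncts. Otherwise the sets $b\cap P_i$ partition $P_i$ by $(*)$, so the quantifiers on $P_i$ distribute over the groups. In both cases the groups become the formulas $\beta_b$ of level $i$. The case $i=h$ is the claim.
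\end{proof}

\noindent\emph{The codes.}
The \emph{ordering} of an atom lists its variables by first occurrence. An ordering of a bag is a list of its variables induced by the ordering of an atom that contains it. There are polynomially many ordered objects. The group $K$ permutes them, and we can compute its orbits.

The \emph{code} of an ordered atom is its relation symbol together with the pattern of equalities among its arguments. The code of an ordered bag $\bar b$ records its level and the following data.
\begin{enumerate}[(1)]
\item For each position, whether it belongs to the interface. If it does not, whether its variable is quantified or free, and in the latter case its colour.
\item The multiset that contains, for each child $t$ of $Kb$, the set
\[
\{(\mathrm{code}(O),\mathrm{pos}_{\bar b}(O)) : O\text{ is a $K$-orbit of ordered objects of }t\}.
\]
Here $\mathrm{pos}_{\bar b}(O)$ is a set of tuples of positions in $\bar b$. Each member of $O$ whose interface lies in $b$ contributes the tuple of positions occupied by its ordered interface.
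\end{enumerate}
No choices were made. By induction on the level, codes are therefore invariant under colour-preserving isomorphisms. In particular they are constant on $K$-orbits, which justifies the notation $\mathrm{code}(O)$. We compute the codes level by level and replace them by short integer names, using one dictionary for both queries. This takes polynomial time.

\begin{claim}\label{cl:code}
Let ordered objects $\bar b$ of $\phi$ and $\bar b'$ of $\phi'$ have the same code, and let $K'=K(\phi')$. Then there is a colour-preserving bijection $\tau:S(Kb)\to S(K'b')$ such that $\beta_b$ becomes equivalent to $\beta_{b'}$ when $S(Kb)$ is renamed by $\tau$ and the interface is renamed position by position.
\end{claim}
\begin{proof}
This is clear for atoms. For bags, use (2) to match the children $t$ of $Kb$ with children $t'$ of $K'b'$ that have the same associated set. For each matched pair choose orbits $O$ and $O'$ with equal codes and equal position sets.

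Every object of $t$ has an ordering in $O$, and $K$ fixes $S(t)$ pointwise. So the formulas of these objects all arise from one formula $\gamma(\bar y;S(t))$ by substituting their ordered interfaces for $\bar y$. The contribution of $t$ to $\beta_b$ is therefore equivalent to
\[
\bigwedge_{\bar\jmath\,\in\,\mathrm{pos}_{\bar b}(O)}\gamma(\bar b[\bar\jmath];S(t)).
\]
The same holds for $t'$ with a formula $\gamma'$. By induction, a colour-preserving bijection $\tau_t:S(t)\to S(t')$ makes $\gamma$ equivalent to $\gamma'$. The sets $S(t)$ are disjoint from each other and from $b$. Hence the maps $\tau_t$ and the positionwise map $\bar b\to\bar b'$ combine to a renaming under which the two conjunctions are equivalent. By (1) it respects interfaces, quantifiers and colours.
\end{proof}

Isomorphic queries have equal root codes. Conversely, suppose that the root codes are equal. By Claims~\ref{cl:root} and~\ref{cl:code}, the queries are equivalent up to a colour-preserving bijection of their free variables. This bijection and its inverse extend to homomorphisms, which are isomorphisms by Observation~\ref{obs:core}.
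\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compute}]
We alternate between cores and folds as in Section~\ref{sec:reduct}. By Lemma~\ref{lem:closed}, all queries we meet are fold-acyclic and their star size does not increase.

To find a core, use list tests to compute greedily a minimal set $A\supseteq S$ that contains the image of an endomorphism fixing $S$. By minimality this endomorphism permutes $A$, so one of its powers is a retraction onto the atoms contained in $A$. Again by minimality, these atoms form a core.

To find a fold when $p>0$, colour the free variables by their exponents. By adding individual colours, Lemma~\ref{lem:iso} decides whether a given partial injection on $S$ extends to an element of $G(\phi,\mu)$. If it does, we can find an extension one point at a time. We try all of the at most $|S|^p$ partial maps that consist of a single $p$-cycle. If none extends, the query is reduced. Otherwise we obtain a permutation whose order is divisible by $p$, and a power of it, computed cycle by cycle, has order $p$.

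Finally, the star size of the reduct is found by applying (A3) to each frontier. This is possible by Lemma~\ref{lem:three}.
\end{proof}

\subsection{Constructing the circuit}

We follow the scheme of~\cite{DM11}, which replaces each component by a relation on its frontier.

\begin{lemma}\label{lem:eval}
Let $(\psi,\mu)$ be fold-acyclic with $\qs(\psi)=k$, and put $\lambda=|\psi|+\sum_x\mu(x)$. A circuit for $\sum_{a\in\psi(\D)}\prod_xX_{a(x)}^{\mu(x)}$ with constants $0$ and $1$, size $\lambda^{O(1)}N^k$ and formal degree $\lambda^{O(1)}$ can be constructed in time $\lambda^{O(1)}N^{k+1}$. If $\psi$ is acyclic, the time is $\lambda^{O(1)}N^k$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:three} and (A3), each edge $J$ of the frontier hypergraph is covered by at most $k$ atoms. Combining their tuples gives at most $N^k$ candidate assignments to $J$, which include the restrictions of all answers. Let $R_J$ consist of the candidates that satisfy the atoms contained in $J$ and that extend, for each component with frontier $J$, to a solution of the atoms meeting it. By Lemma~\ref{lem:three} and (A2), testing one candidate takes time $\lambda^{O(1)}N$. No atom meets two components, so $\psi(\D)$ is the join of the relations $R_J$.

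If $\psi$ is acyclic, we instead take for $R_J$ the projection of $\psi(\D)$ to $J$. This gives the same join. To compute it, fix tuples for all but one of the covering atoms and use (A2) once to find the possible tuples of the last. The total time is $\lambda^{O(1)}N^k$.

Root a join tree of the frontier hypergraph. For a node $J$, let $J^{\uparrow}$ be its intersection with its parent, which is empty at the root. For an assignment $b$ to $J^\uparrow$ put
\[
f_{J,b}=\sum_{\substack{a\in R_J\\ a|_{J^\uparrow}=b}}\ \prod_{x\in J\setminus J^\uparrow}X_{a(x)}^{\mu(x)}\prod_{L\text{ child of }J}f_{L,\,a|_{L^\uparrow}}.
\]
Each free variable lies in exactly one set $J\setminus J^\uparrow$, and the subtrees of different children of $J$ share only variables of $J$. So the root computes the required polynomial. Each tuple of each $R_J$ occurs in one sum, and all empty sums share the constant $0$. Grouping the tuples by radix sort gives the stated bounds.
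\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Compute the reduct by Theorem~\ref{thm:compute}. It is fold-acyclic, and its exponents sum to at most the number of free variables of $\phi$. Apply Lemmas~\ref{lem:eval} and~\ref{lem:large}.
\end{proof}

\subsection{Bounded $\F$-star size is necessary}

A \emph{$k$-star instance} consists of relations $E_i\subseteq A_i\times Z$ for $1\le i\le k$. Its answers are the tuples $(a_1,\dots,a_k)$ for which some $z$ satisfies $(a_i,z)\in E_i$ for all $i$. The following embedding is from~\cite{DM11}.

\begin{lemma}\label{lem:embed}
Let $\qs(\psi)\ge k\ge2$. A $k$-star instance can be transformed into a sorted instance for $\psi$ in which $|T|$ is its number of answers. Time and size are linear, up to a factor depending on $\psi$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_k$ be pairwise non-adjacent variables in the frontier of a component $C$. Let $D_{x_i}$ be a copy of $A_i$, let $D_y$ be a copy of $Z$ for $y\in C$, and let all other domains be singletons. An atom that meets $C$ requires its variables from $C$ to take a common value $z$. If it contains some $x_i$, it also requires $(x_i,z)\in E_i$. All other atoms allow everything. No atom contains two of the $x_i$, which gives the size bound. As $C$ is connected and adjacent to every $x_i$, the set $T$ corresponds to the answers.
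\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Theorem~\ref{thm:circuit} shows that c) implies a), and a) implies b). Suppose that b) holds and c) fails. Take $k\geq2$ and a graph on $\{1,\dots,n\}$. Enumerate $\C$ until a query $\phi$ with $\qs_\F(\phi)\ge k$ appears, and let $(\psi,\mu)$ be its reduct.

Let $A_i=\{1,\dots,n\}$. Let $Z$ consist of the tuples $(i,j,u,v)$ with $1\le i<j\le k$ such that $u\ge v$ or $uv$ is not an edge. Put $(a,(i,j,u,v))$ into $E_l$ unless $l=i$ and $a\ne u$, or $l=j$ and $a\neq v$. The non-answers of this star instance are the increasing $k$-tuples that form cliques. So after applying Lemma~\ref{lem:embed}, the number of $k$-cliques is $n^k-|T|$. Since $\phi$ is $\F$-equivalent to $(\psi,\mu)$, Lemma~\ref{lem:extract}\,c) computes this number modulo $p$ from weighted counts of $\phi$. This is a fixed parameter algorithm, contradicting $\mathrm H_p$.

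For $\mathbb Q$ and $\F_p$ we have $M_\F=\{1\}$, so only the weights $1$ and $2$ are needed. They can be simulated by duplicating every element of weight $2$ and replacing each tuple by all its at most $2^{|\phi|}$ copies.
\end{proof}

\subsection{The exponent is optimal}

\begin{proof}[Proof of Theorem~\ref{thm:seth}]
We may assume $\varepsilon<1$. Consider an $\ell$-CNF formula with $n$ variables.

a) We use the usual splitting of assignments, as in the lower bounds behind~\cite{DRW19,Men21}. Divide the variables into $k$ nearly equal blocks. Let $A_i$ be the set of assignments to block $i$, let $Z$ be the set of clauses, and let $(a,z)\in E_i$ if $a$ makes no literal of $z$ true. The non-answers are the satisfying assignments. Lemmas~\ref{lem:embed} and~\ref{lem:extract} count them modulo $p$ with constantly many weighted counts of $\phi$ on structures of size $N=2^{n/k}n^{O(1)}$. By Observation~\ref{obs:sample}, doing so for random subsets of the $A_i$ decides satisfiability with bounded error after constantly many trials. An $O(N^{k-\varepsilon})$ algorithm would give total time $2^{(1-\varepsilon/k)n}n^{O(1)}$ for every $\ell$.

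b) Let $r$ be a power of $p$. With indices $j$ taken modulo $r$, consider the acyclic query
\[
\phi_r=\exists\bar y\,\exists\bar z\ \bigwedge_{j}\Big(R(y_j,y_{j+1},\dots,y_{j+r-1})\wedge E_0(y_j,z_j)\wedge\bigwedge_{i=1}^kE_i(x_{ij},z_j)\Big).
\]
The rotations form a $p$-group that acts on the answers, so only answers fixed by all rotations contribute. Hence $\phi_r$ is $\F$-equivalent to a marking of the query $\psi_r$ in which each $x_{ij}$ is replaced by $x_i$. An endomorphism of $\psi_r$ rotates the $y_j$ because of $R$, rotates the $z_j$ accordingly because of $E_0$, and fixes $x_i$ because of $E_i$. So $\psi_r$ is a core with trivial group $\Gamma(\psi_r)$. By Proposition~\ref{prop:unique} it is the reduct, and $\qs_\F(\phi_r)=k$.

Suppose that every $\phi_r$ has an $O(N^{k+1-\varepsilon})$ algorithm, and put $\delta=\varepsilon/(2(k+1)(k+2))$. The sparsification lemma~\cite{IPZ01} writes the formula, in time $2^{\delta n}n^{O(1)}$, as a disjunction of at most $2^{\delta n}$ formulas in $\ell$-CNF with $O_{\ell,\delta}(n)$ clauses each. For a large enough constant $r$, the clauses of each can be divided into $r$ groups that mention at most $\delta n$ variables each.

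Divide the variables into nearly equal blocks $B_0,\dots,B_k$ and form the following sorted instance for $\psi_r$. The variable $x_i$ ranges over the assignments to $B_i$. Each $y_j$ ranges over the assignments to $B_0$, and the $R$-atoms force these to be equal. The variable $z_j$ ranges over the satisfying assignments to the variables of group $j$, and the binary atoms require consistency. The instance has size $O(2^{n/(k+1)+\delta n})$, and $T\neq\emptyset$ exactly if the sparse formula is satisfiable. We test this by Observation~\ref{obs:sample} and Lemma~\ref{lem:extract}\,c), with $O(n)$ trials. Up to polynomial factors the total time is at most
\[
2^{\delta n}\,2^{(n/(k+1)+\delta n)(k+1-\varepsilon)}\le 2^{(1-\varepsilon/(2k+2))n}.
\]
The saving does not depend on $\ell$, which contradicts rSETH.
\end{proof}

\section{Applications to other counting problems}\label{sec:appl}

\subsection{Counting modulo an arbitrary integer}

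Theorem~\ref{thm:dichotomy} covers unweighted counting modulo a prime. For an arbitrary modulus $m\ge2$ we replace the reduct by a linear combination of queries. Burnside's lemma, applied to the action of $\Gamma(\psi)$ on the answers, shows that $|\Gamma(\psi)|$ divides $\sum_{\pi\in\Gamma(\psi)}|(\psi/\pi)(\D)|$. Hence, whenever $m$ divides $u|\Gamma(\psi)|$,
\begin{equation}\label{eq:burnside}
u\,|\psi(\D)|\equiv-u\sum_{\pi\in\Gamma(\psi)\setminus\{\mathrm{id}\}}|(\psi/\pi)(\D)|\pmod m.
\end{equation}
Start with the core of $\phi$, with coefficient $1$. For $j=|S|,\dots,0$, first collect the isomorphic terms with $j$ free variables. Then rewrite by~\eqref{eq:burnside} each of them to which it applies, and pass to the cores of the folds. We obtain
\begin{equation}\label{eq:normal}
|\phi(\D)|\equiv\sum_\psi u_\psi|\psi(\D)|\pmod m,
\end{equation}
where the $\psi$ are pairwise non-isomorphic cores and $m\nmid u_\psi|\Gamma(\psi)|$. Let $\qs_m(\phi)$ be their largest quantified star size.

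\begin{theorem}\label{thm:mod}
Let $\phi$ be acyclic and $k=\qs_m(\phi)$. Its answers can be counted modulo $m$ in time $f(\phi)N^{k+1}$ for a computable function $f$. If $k\ge2$ and rSETH holds, this cannot be done in time $O(N^{k-\varepsilon})$ for any $\varepsilon>0$. So under rSETH, counting modulo $m$ is fixed parameter tractable for a class of acyclic queries if and only if $\qs_m$ is bounded on it.
\end{theorem}
\begin{proof}
The terms of~\eqref{eq:normal} are fold-acyclic by Lemma~\ref{lem:closed}, so Lemma~\ref{lem:eval} gives the upper bound.

For the lower bound, write $\psi'\preceq\psi$ if some homomorphism $\psi'\to\psi$ is a bijection between the free variables. By Observation~\ref{obs:core} this partially orders the terms. Among the terms of star size $k$, consider those with the most free variables and let $\psi$ be $\preceq$-minimal among them. Let $S$ be its set of free variables. Encode an $\ell$-CNF formula as a sorted instance for $\psi$, as in the proof of Theorem~\ref{thm:seth}\,a). For $Y\subseteq S$, let $\D_Y$ arise by duplicating the elements of $D_x$ for all $x\in Y$. These structures have size at most $N=2^{n/k}n^{O(1)}$.

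We first show that each term of star size less than $k$ can be counted on $\D_Y$ in time $N^{k-1}n^{O(1)}$. By the proof of Lemma~\ref{lem:eval}, it suffices to test in time $n^{O(1)}$, after preprocessing, whether a partial assignment of a fixed query extends to a homomorphism. Call the elements that stem from the sets $A_i$ \emph{large}. A large element and its duplicate, if it has one, form a \emph{class}. There are $n^{O(1)}$ other elements, and every tuple meets at most one class. Try all $n^{O(1)}$ ways to choose the variables whose values are not large, together with these values. Each connected piece of the remaining variables must then be mapped into a single class, independently of the other pieces. If the piece contains an assigned variable, this class is known. Otherwise the outcome does not depend on the partial assignment and can be tabulated beforehand in time $Nn^{O(1)}$.

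We can therefore subtract these terms from $|\phi(\D_Y)|$. Take the alternating sum over $Y$ of what remains and apply Lemma~\ref{lem:extract} over $\mathbb Q$ with all $c_x=1$. By the choice of $\psi$, part a) shows that all other terms vanish. Part b) leaves $u_\psi|\Gamma(\psi)|\,|T|$ modulo $m$. Since $m\nmid u_\psi|\Gamma(\psi)|$, this determines $|T|$ modulo some prime. We conclude as in Theorem~\ref{thm:seth}\,a).
\end{proof}

\subsection{Cyclic queries of bounded arity}

Section~\ref{sec:reduct} does not use acyclicity, so the classification of~\cite{DM13,ChM15} also extends to all fields. Treewidth refers to the adjacency graph of the variables.

\begin{corollary}
Assume that $k$-clique has no randomized fixed parameter algorithm. Let $\C$ be a recursively enumerable class of queries of bounded arity. Weighted counting over $\F$ is fixed parameter tractable for $\C$ if and only if the reducts of $\C$ have bounded treewidth and bounded quantified star size.
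\end{corollary}
\begin{proof}
Compute the reduct by exhaustive search, and let it have treewidth $t$ and star size $k$. Its graph is $(t+1)$-colourable, so each frontier has at most $k(t+1)$ variables. In a tree decomposition of width $t$, replace each quantified variable by the frontier of its component. This gives a tree decomposition of the frontier hypergraph with bags of size at most $k(t+1)^2$. For bounded $k$ and $t$, the relations on the frontiers and the bags are computable in polynomial time, and the recurrence of Lemma~\ref{lem:eval} applies.

If the star size is unbounded, the proof of Theorem~\ref{thm:dichotomy} applies unchanged. Suppose that the treewidth is unbounded. Deciding binary constraint satisfaction on a recursively enumerable class of graphs of unbounded treewidth is $\mathbf{W[1]}$-hard~\cite{GSS01}. As the arity is bounded, an instance on the graph of a reduct becomes a sorted instance of polynomial size if each atom allows the assignments that satisfy all constraints among its variables. Observation~\ref{obs:sample} and Lemma~\ref{lem:extract}\,c) decide whether $T\neq\emptyset$ with bounded error, using $O(4^{|S|})$ weighted counts.
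\end{proof}

\section{Conclusion}

The $\F$-star size determines which classes of acyclic queries admit weighted counting in polynomial time over a given field. Under rSETH it is the exact exponent when the characteristic is $0$ or exceeds the arity, and it is within $1$ of the exponent in all other cases.

Two questions remain open. For composite moduli, Theorem~\ref{thm:mod} gives only fixed parameter tractability, because we have no polynomial bound for computing the expansion~\eqref{eq:normal}. Does bounded $\qs_m$ imply polynomial time? Second, in small characteristic we do not locate the exponent of each individual query within $[k,k+1]$. Since reducts can be cyclic, this is tied to the exact complexity of problems such as triangle detection.

\end{document}
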